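\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Discrete uniformizations for genus zero surfaces]{A short proof of the convergence of discrete uniformizations for genus zero surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo-Wu-Zhu \cite{LWZ} proved that the discrete uniformization factor of a regular geodesic triangulation of a Riemannian sphere approximates the smooth one, with an error at most linear in the mesh size. We give a short self-contained proof. The vertices are moved on the round sphere itself. The motion is controlled by one rigidity estimate, which bounds the strain of every diagonal of an inscribed convex polyhedron in terms of the strain of its edges.
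\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Vertex scaling is a notion of discrete conformality due to Luo \cite{Luo} and Bobenko-Pinkall-Springborn \cite{BPS}. The associated discrete uniformizations are known to converge to the smooth ones, by Gu-Luo-Wu \cite{GLW} for disks and tori, by Wu-Zhu \cite{WZ} for closed surfaces of genus $\geq1$, and by Luo-Wu-Zhu \cite{LWZ} for the sphere. For plane domains see also \cite{LSW}\cite{LL}.

The only proof for the sphere that we know is the one in \cite{LWZ}. It removes a vertex, runs a curvature flow on the remaining disk, and rebuilds a polyhedron from the result, relying on the main technical lemmas of \cite{WZ}. In this paper we prove the same theorem more directly. No result of these papers is assumed. Beyond textbook geometry and calculus, we use only the isoperimetric inequality on the round sphere.

\subsection{Set up and the main theorem}
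Let $T$ be a simplicial triangulation of a closed surface $M$ of genus zero, with vertex set $V$, edge set $E$ and face set $F$. Euler's formula gives $\#E=3\,\#V-6$. We call $T$ a \emph{geodesic triangulation} of $(M,g)$ if its edges are shortest geodesic arcs of $g$. We write $|\cdot|$ for the maximum norm of a vector, and $\|\cdot\|$ for the Euclidean norm of $\R^3$. The Riemann sphere $\hat{\mathbb C}$ is identified with the unit sphere $\Sp\subset\R^3$, so that $0$ and $\infty$ are the poles and $1$ is on the equator.

Given edge lengths $l\in\R^E_{>0}$, the mesh $(T,l)_S$ is glued from the convex spherical triangles with these side lengths. Its angle at $i$ in the face $ijk$ is $\theta^i_{jk}$. For $u\in\R^V$, the \emph{discrete conformal} lengths $l'=u*_sl$ are defined by
$$
\sin\frac{l'_{ij}}2=e^{\frac12(u_i+u_j)}\sin\frac{l_{ij}}2 .
$$

\begin{definition}
The mesh $(T,l)_S$ is \emph{strictly Delaunay} if all adjacent faces $ijk$, $ijk'$ satisfy
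\begin{equation}\label{delaunay}
\theta^k_{ij}+\theta^{k'}_{ij}<\theta^i_{jk}+\theta^i_{jk'}+\theta^j_{ik}+\theta^j_{ik'}.
\end{equation}
It is \emph{$\epsilon$-regular} if all its angles are at least $\epsilon$, and all adjacent faces satisfy $\theta^k_{ij}+\theta^{k'}_{ij}\leq\pi-\epsilon$.
\end{definition}

An $\epsilon$-regular mesh is strictly Delaunay, because the six angles in (\ref{delaunay}) add up to more than $2\pi$.

\begin{theorem}[Theorem 1.3 in \cite{LWZ}]\label{main}
Let $(M,g)$ be a closed smooth Riemannian surface of genus zero, and let $X,Y,Z\in M$ be distinct. Let $\bar u\in C^\infty(M)$ be the conformal factor for which there is an isometry $\phi:(M,e^{2\bar u}g)\to\Sp$ sending $Z,Y,X$ to $0,1,\infty$. For each $\epsilon>0$ there are $\delta,C>0$, depending only on $(M,g,X,Y,Z,\epsilon)$, with the following property. If a geodesic triangulation $T$ has $X,Y,Z$ among its vertices, its edge lengths satisfy $|l|\leq\delta$, and $(T,l)_S$ is $\epsilon$-regular, then
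\begin{enumerate}
\item[(a)] there is exactly one $u\in\R^V$ for which $(T,u*_sl)_S$ is strictly Delaunay and has an isometry $\psi$ onto $\Sp$ sending $Z,Y,X$ to $0,1,\infty$, and
\item[(b)] $\big|u-\bar u|_V\big|\leq C|l|$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{LWZ} the one-skeleton of $T$ is also assumed to be $4$-vertex-connected, and uniqueness is quoted from Rivin \cite{Rivin1} and Springborn \cite{Springborn}. We do not need that assumption, and we include a proof of uniqueness.
\end{remark}

\subsection{An equivalent formulation}
We treat the positions of the vertices as unknowns, together with $u$. A map $x:V\to\Sp$ is a \emph{realization} of $T$ if the convex spherical triangles $x_ix_jx_k$, $ijk\in F$, are nondegenerate and form a triangulation of $\Sp$ isomorphic to $T$. It is called strictly Delaunay or $\epsilon$-regular if this spherical mesh is. A map $x$ is \emph{normalized} if $(x_Z,x_Y,x_X)=(0,1,\infty)$. For $u\in\R^V$ and any two distinct vertices $a,b$, \emph{adjacent or not}, put
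$$
d_{ab}=\|x_a-x_b\|,\qquad \lambda_{ab}(x,u)=\log d_{ab}-\frac{u_a+u_b}{2}.
$$
Up to an additive constant, $\lambda_{ab}$ is the logarithm of a lambda length in the sense of Penner \cite{Penner}. An arc of length $s$ has chord $2\sin(s/2)$. So, with $x=\psi|_V$, Theorem \ref{main} takes the following form.

\begin{theorem}\label{main2}
Under the hypotheses of Theorem \ref{main}, there is exactly one $u\in\R^V$ for which some normalized strictly Delaunay realization $x$ satisfies
\begin{equation}\label{goal}
\lambda_{ij}(x,u)=\log\Big(2\sin\frac{l_{ij}}2\Big)\qquad\text{for all } ij\in E.
\end{equation}
Moreover $\big|u-\bar u|_V\big|\leq C|l|$.
\end{theorem}

The pair $(\phi|_V,\bar u|_V)$ solves (\ref{goal}) up to errors $O(l_{ij}^2)$. We deform it to an exact solution by means of the next estimate. A dot denotes the derivative along a variation of $(x,u)$ in $(\Sp)^V\times\R^V$.

\begin{proposition}\label{rigidity}
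Let $x$ be an $\epsilon$-regular realization with edges of length at most $1$, and let $\kappa>0$. If a variation of $(x,u)$ satisfies $|\dot\lambda_{ij}|\leq\kappa\, d_{ij}$ on every edge $ij$, then $|\dot\lambda_{ab}|\leq C(\epsilon)\kappa$ for all distinct $a,b\in V$.
\end{proposition}

If the points $x_a$ move in $\R^3$ with velocities $\dot x_a-\dot u_ax_a$, then $\dot\lambda_{ab}$ is the relative rate of change of their distance. So Proposition \ref{rigidity} is a quantitative form, for inscribed polyhedra, of Dehn's infinitesimal rigidity theorem. This link between conformal and isometric deformations can be found in Izmestiev-Lam \cite{IL}.

We keep three ideas from \cite{WZ}\cite{LWZ}: the error is removed linearly in time, a vertex is sent to infinity so that the cotangent Laplacian appears (as in \cite{BPS}), and a maximum norm is bounded by isoperimetry. The simplification comes from two changes.
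\begin{enumerate}
\item[(i)] We estimate $\lambda_{ab}$ for all pairs of vertices. The normalized factor $u$ is an explicit function of these numbers. Hence we need no boundary value problem, no distortion bound for piecewise linear maps, and no final rescaling.
\item[(ii)] The mesh triangulates the round sphere at all times. Hence no polyhedron has to be rebuilt, and the classical isoperimetric inequality applies as it stands. It replaces the isoperimetric inequalities on graphs and the elliptic estimate built on them (Lemmas 2.1, 4.6 and 4.7 in \cite{LWZ}).
\end{enumerate}
In addition, the law of sines replaces the compactness argument with seven circles in Lemma 3.2 of \cite{LWZ}.

\subsection{Organization of the paper}
Section 2 contains an estimate for functions on a spherical mesh. In Section 3 we combine it with stereographic projection to prove Proposition \ref{rigidity}. Section 4 treats the approximate solution $(\phi|_V,\bar u|_V)$, and Section 5 proves Theorem \ref{main2}.

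\section{Discrete Calculus on Spherical Meshes}

In Sections 2 and 3, $C$ denotes positive constants depending only on $\epsilon$. Two quantities are \emph{comparable} if their ratio lies in $[1/C,C]$. The area of a spherical face $\tau$ is $|\tau|$.

\subsection{Two elementary facts}
\begin{enumerate}
\item[(F1)] In an $\epsilon$-regular mesh with edges of length at most $1$, all angles lie in $[\epsilon,\pi-2\epsilon]$. By the law of sines and the area formula
$$
\sin\frac{|\tau|}{2}\,\cos\frac{l_{jk}}2=\sin\frac{l_{ij}}2\,\sin\frac{l_{ik}}2\,\sin\theta^i_{jk},
$$
the sides of a face $\tau=ijk$, their chords, and $|\tau|^{1/2}$ are all comparable. If the mesh is a realization, each vertex has degree at most $2\pi/\epsilon$, so all edges at a vertex are comparable.

\item[(F2)] Orient $T$, and call $x:V\to\Sp$ \emph{positive} if $\det(x_i,x_j,x_k)>0$ for each oriented face $ijk$. Then the angle sum at each vertex is a multiple of $2\pi$. If all these sums equal $2\pi$, the induced map $M\to\Sp$ is a local homeomorphism, hence a covering, hence a homeomorphism, and $x$ is a realization. In particular, the realizations form an open and closed subset of the open set of positive maps.
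\end{enumerate}

\subsection{A level set estimate}
The isoperimetric inequality on $\Sp$ (see \cite{Osserman}) states that a region with area $m$ and piecewise smooth boundary of length $p$ satisfies $m(4\pi-m)\leq p^2$. We use it as in the level set method of Maz'ya and Talenti \cite{Talenti}.

Given $f\in\R^V$ and a face $\tau$, let $\min_\tau f$ and $\max_\tau f$ be taken over the vertices of $\tau$, and let $\osc_\tau f=\max_\tau f-\min_\tau f$. Put
$$
F_t=\{\tau\in F:\ \min\nolimits_\tau f<t<\max\nolimits_\tau f\}.
$$

\begin{lemma}\label{level}
Consider an $\epsilon$-regular realization with edges of length at most $1$. Let $f\in\R^V$ and $K>0$, and let $I\subset[\min f,\max f]$ be an interval. Suppose that
\begin{equation}\label{flux}
\sum_{\tau\in F_t}\osc_\tau f\leq K\sum_{\tau\in F_t}|\tau|^{1/2}
\end{equation}
for each $t\in I$ that is not a value of $f$. Then $I$ has length at most $CK$.
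\end{lemma}

\begin{proof}
Let $A(t)=\sum_\tau|\tau|\chi_\tau(t)$, where $\chi_\tau(t)$ is $0$ for $t<\min_\tau f$, is $1$ for $t\geq\max_\tau f$, and interpolates linearly in between. Then $A$ is nondecreasing with values in $[0,4\pi]$. Fix $t\in I$ that is not a value of $f$, and put $L=\sum_{\tau\in F_t}|\tau|^{1/2}$. Since $T$ is connected, $F_t\neq\emptyset$, so $L>0$ and $0<A(t)<4\pi$.

Let $m$ be the area of the union of the faces with $\max_\tau f<t$. Then $m\leq A\leq m+L^2$. Each boundary edge of this union belongs to a face in $F_t$, so its perimeter $p$ is at most $CL$ by (F1). Therefore
$$
A(4\pi-A)\leq(m+L^2)(4\pi-m)\leq p^2+4\pi L^2\leq CL^2 .
$$
On the other hand, the Cauchy-Schwarz inequality and (\ref{flux}) give
$$
L^2\leq\Big(\sum_{\tau\in F_t}\frac{|\tau|}{\osc_\tau f}\Big)\Big(\sum_{\tau\in F_t}\osc_\tau f\Big)\leq A'(t)\,KL .
$$
Hence, at all but finitely many points of $I$,
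$$
\frac{d}{dt}\arccos\Big(1-\frac{A}{2\pi}\Big)=\frac{A'}{\sqrt{A(4\pi-A)}}\geq\frac1{CK}.
$$
The lemma follows, as $\arccos(1-A/2\pi)$ is nondecreasing with values in $[0,\pi]$.
\end{proof}

\section{Stereographic Projections and the Rigidity Estimate}

\subsection{Circumdisks}
We first recall some classical properties of a strictly Delaunay realization $x$. For a face $\tau$, let $N_\tau$ be the linear function on $\R^3$ that equals $1$ at the vertices of $\tau$. The open circumdisk of $\tau$ is $D_\tau=\Sp\cap\{N_\tau>1\}$.

\begin{lemma}\label{disks}
Let $x$ be a strictly Delaunay realization.
\begin{enumerate}
\item[(a)] For adjacent faces $\tau=ijk$ and $\tau'=ijk'$, the corner angle of the lens $D_\tau\cap D_{\tau'}$ is less than $\theta^k_{ij}+\theta^{k'}_{ij}$.
\item[(b)] We have $N_\tau(x_a)<1$ for each face $\tau$ and each vertex $a\notin\tau$. So the flat triangles $x_ix_jx_k$ are the faces of the convex hull $P$ of $x(V)$.
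\item[(c)] For each $j\in V$, any vertex $a\neq j$ minimizing $d_{aj}$ is adjacent to $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Joining the center of $D_\tau$ to $x_i,x_j,x_k$ gives three isosceles triangles. The one on $ij$ has signed base angle $\beta=\frac12(\theta^i_{jk}+\theta^j_{ik}-\theta^k_{ij})$. So the edge $ij$ cuts $D_\tau$ into a segment with corner angle $\frac\pi2+\beta$, on the side of $\tau$, and a segment with corner angle $\frac\pi2-\beta$. Define $\beta'$ likewise for $\tau'$. Condition (\ref{delaunay}) says that $\frac\pi2-\beta<\frac\pi2+\beta'$. Thus $x_{k'}\notin\overline{D_\tau}$, and the lens has angle $(\frac\pi2-\beta)+(\frac\pi2-\beta')$. Finally $\frac\pi2-\beta<\theta^k_{ij}$, since the angle sum of $\tau$ exceeds $\pi$, and similarly for $\tau'$.

(b) Let $N$ be the function on $\R^3$ equal to $N_\rho$ on the cone over each face $\rho$. We have just shown that $N_\tau(x_{k'})<1$, which means that $N$ has a strictly convex bend across each wall between two cones. Along the segment from a generic point of the cone over $\tau$ to $x_a$, the function $N-N_\tau$ is therefore convex. It vanishes at first and bends at least once. So $N_\tau(x_a)<N(x_a)=1$.

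(c) The vertex $x_a$ does not maximize $\langle\cdot,x_j\rangle$ on the convex polyhedron $P$, so this function is larger at some neighbor of $a$. That neighbor is closer to $x_j$ than $x_a$ is, so it is $j$.
\end{proof}

\subsection{Projection from a vertex}
Fix $b\in V$. For $i\neq b$, let $z_i=(x_i-x_b)/d_{ib}^2$. This is a stereographic projection from $x_b$ to the plane $\langle z,x_b\rangle=-\frac12$. It satisfies $\|z_i-z_j\|=d_{ij}/(d_{ib}d_{jb})$, that is,
\begin{equation}\label{inversion}
\log\|z_i-z_j\|=\lambda_{ij}-\lambda_{ib}-\lambda_{jb}-u_b .
\end{equation}
For a face $\tau=ijk$ not containing $b$, let $\alpha^i_\tau$ be the angle at $z_i$ of the Euclidean triangle $z_iz_jz_k$. Call a vertex \emph{interior} if it is neither $b$ nor adjacent to $b$.

\begin{lemma}\label{projection}
Let $x$ be a strictly Delaunay realization.
\begin{enumerate}
\item[(a)] The triangles $z_iz_jz_k$ are nondegenerate, and $\sum_{\tau\ni i}\alpha^i_\tau=2\pi$ at each interior vertex $i$.
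\item[(b)] If $x$ is $\epsilon$-regular with edges of length at most $1$, then $|\cot\alpha^i_\tau|\leq C$. Moreover, adjacent faces $\tau=ijk$, $\tau'=ijk'$ not containing $b$ satisfy
$$
\eta_{ij}:=\cot\alpha^k_\tau+\cot\alpha^{k'}_{\tau'}\geq\epsilon .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{disks}(b), $x_b$ lies strictly on the inner side of each face of $P$ not containing it. A ray from $x_b$ can meet such a face only at the point where it leaves $P$. So the central projection from $x_b$ is injective on the union of these faces. Up to a translation, it maps them onto the triangles $z_iz_jz_k$.

(b) Let $\tau=ijk$ and $\tau'=ijk'$ be adjacent, with $b\notin\tau$. Since $x_b\notin\overline{D_\tau}$, the projection maps $D_\tau$ to the circumdisk of $z_iz_jz_k$. If $k'\neq b$, the same holds for $\tau'$, and the image of the lens $D_\tau\cap D_{\tau'}$ has angle $\alpha^k_\tau+\alpha^{k'}_{\tau'}$ by the tangent-chord theorem. If $k'=b$, then $D_{\tau'}$ becomes the half-plane bounded by the line $z_iz_j$ and not containing $z_k$, and the image of the lens has angle $\alpha^k_\tau$. In both cases this angle is at most $\pi-\epsilon$, by conformality and Lemma \ref{disks}(a). Thus every $\alpha^k_\tau$ is at most $\pi-\epsilon$, and in the first case
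$$
\eta_{ij}=\frac{\sin(\alpha^k_\tau+\alpha^{k'}_{\tau'})}{\sin\alpha^k_\tau\,\sin\alpha^{k'}_{\tau'}}\geq2\cot\frac{\alpha^k_\tau+\alpha^{k'}_{\tau'}}2\geq2\tan\frac\epsilon2\geq\epsilon .
$$

For an edge $ij$ not containing $b$, Lemma \ref{disks}(c) and (F1) give $d_{ij}\leq Cd_{jb}$, and so $d_{ib}\leq d_{ij}+d_{jb}\leq Cd_{jb}$. Hence the three sides $d_{ij}/(d_{ib}d_{jb})$ of a projected triangle are comparable. By the law of sines, so are the sines of its angles. Its largest angle lies in $[\pi/3,\pi-\epsilon]$, so all three sines are at least $1/C$.
\end{proof}

\subsection{Proof of Proposition \ref{rigidity}}
Fix $b$, and define $f_a=\dot\lambda_{ab}$ for $a\neq b$, and $f_b=0$. Since the variation can be reversed, it suffices to show $\max f\leq C\kappa$. By hypothesis, $f\leq\kappa$ at every vertex that is not interior.

Let $s_{ij}=\log\|z_i-z_j\|$. Differentiating the law of cosines in a face $\tau=ijk$ not containing $b$ gives the standard formula
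$$
\dot\alpha^i_\tau=(\dot s_{jk}-\dot s_{ik})\cot\alpha^k_\tau+(\dot s_{jk}-\dot s_{ij})\cot\alpha^j_\tau .
$$
By (\ref{inversion}) we have $\dot s_{ij}=\dot\lambda_{ij}-f_i-f_j-\dot u_b$. Therefore
\begin{equation}\label{angle}
\dot\alpha^i_\tau=(f_i-f_j)\cot\alpha^k_\tau+(f_i-f_k)\cot\alpha^j_\tau+r^i_\tau,
\end{equation}
where
$$
r^i_\tau=(\dot\lambda_{jk}-\dot\lambda_{ik})\cot\alpha^k_\tau+(\dot\lambda_{jk}-\dot\lambda_{ij})\cot\alpha^j_\tau .
$$
Note that $r^i_\tau+r^j_\tau+r^k_\tau=0$. Also $|r^i_\tau|\leq C\kappa|\tau|^{1/2}$, by Lemma \ref{projection}(b) and (F1).

Suppose $t>\kappa$ is not a value of $f$. Then $S=\{i:f_i>t\}$ consists of interior vertices. Maps near $x$ are still strictly Delaunay realizations, so Lemma \ref{projection}(a) gives $\sum_{\tau\ni i}\dot\alpha^i_\tau=0$ for $i\in S$. Add up (\ref{angle}) over all $i\in S$ and $\tau\ni i$. The terms of edges with both ends in $S$ cancel, and so do the remainders of faces with all vertices in $S$. What is left is
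$$
\sum_{ij\in E:\ i\in S,\ j\notin S}\eta_{ij}(f_i-f_j)=-\sum_{\tau\in F_t}\ \sum_{i\in\tau\cap S}r^i_\tau\leq C\kappa\sum_{\tau\in F_t}|\tau|^{1/2}.
$$
On the left, $\eta_{ij}\geq\epsilon$ and $f_i-f_j>0$. For each $\tau\in F_t$, the number $\osc_\tau f$ is the difference $f_i-f_j$ along one of these edges, and each edge lies in two faces. So (\ref{flux}) holds with $K=C\kappa$. If $\max f>\kappa$, Lemma \ref{level} with $I=(\kappa,\max f)$ now gives $\max f-\kappa\leq C\kappa$. \qed

\section{Estimates on Geodesic Triangulations}

From now on we assume the hypotheses of Theorem \ref{main}. We write $h=|l|$ and $\bar x=\phi|_V$, and abbreviate $\bar u|_V$ to $\bar u$. The angles $\theta^i_{jk}$ are those of $(T,l)_S$. Constants in $O(\cdot)$ depend only on $(M,g,X,Y,Z,\epsilon)$, and $\delta$ is taken small in terms of the same data.

\subsection{Lengths and angles}
The first lemma is a form of the cubic estimate of Gu-Luo-Wu (Proposition 5.2 in \cite{GLW}).

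\begin{lemma}\label{cubic}
For each edge, $\sigma_{ij}:=\log\big(2\sin\frac{l_{ij}}2\big)-\lambda_{ij}(\bar x,\bar u)=O(l_{ij}^2)$.
\end{lemma}

\begin{proof}
For a unit speed geodesic $\gamma$ of $g$, consider the two functions
$$
\|\phi(\gamma(s))-\phi(\gamma(-s))\|^2\qquad\text{and}\qquad 4e^{\bar u(\gamma(s))+\bar u(\gamma(-s))}\sin^2s .
$$
Both are smooth and even in $s$, with leading term $4e^{2\bar u(\gamma(0))}s^2$. So they differ by $O(s^4)$, uniformly in $\gamma$ because the unit tangent bundle is compact. Their ratio is thus $1+O(s^2)$. Now let $\gamma$ run along the edge $ij$, with $\gamma(0)$ its midpoint and $s=l_{ij}/2$.
\end{proof}

\begin{lemma}\label{shape}
Suppose $x:V\to\Sp$ satisfies $\|x_i-x_j\|=(1+O(h))\|\bar x_i-\bar x_j\|$ on all edges. Then each spherical triangle $x_ix_jx_k$, $ijk\in F$, is nondegenerate, and its angle at $x_i$ is $\theta^i_{jk}+O(h)$.
\end{lemma}

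\begin{proof}
By Lemma \ref{cubic}, the chords of this triangle equal those of the face $ijk$ of $(T,l)_S$, up to the common factor $e^{\bar u_i}$ and relative errors $O(h)$. They are comparable by (F1), and of size $O(h)$. In terms of its chords $c_1,c_2,c_3$, the angle of a spherical triangle opposite to $c_1$ has cosine
$$
\frac{c_2^2+c_3^2-c_1^2-c_2^2c_3^2/2}{2c_2c_3\sqrt{(1-c_2^2/4)(1-c_3^2/4)}} .
$$
So the cosines of corresponding angles differ by $O(h)$. The claim follows, because $\theta^i_{jk}\in[\epsilon,\pi-2\epsilon]$.
\end{proof}

\subsection{Straightening the edges}
Identify $M$ with $\Sp$ by $\phi$, and orient $T$ accordingly. The next lemma plays the role of Lemma 4.4(a) in \cite{WZ}.

\begin{lemma}\label{start}
The map $\bar x$ is a positive realization of $T$.
\end{lemma}

\begin{proof}
The metric $g$ is conformal to the round metric, and its geodesics have uniformly bounded curvature in the round metric. So each edge $ij$ leaves $i$ in a direction within $O(h)$ of that of the great circle arc $\bar x_i\bar x_j$. By Lemma \ref{shape}, the edges $ij$ and $ik$ of a face meet at the angle $\theta^i_{jk}+O(h)$.

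The boundary of a face $ijk$ is a Jordan curve of diameter $O(h)$, so it bounds a disk $\Delta$ of area $O(h^2)$. By the Gauss-Bonnet theorem the inner angles of $\Delta$ add up to $\pi+O(h^2)$. Thus the one at $i$ is $\theta^i_{jk}+O(h)$, and not $2\pi-\theta^i_{jk}+O(h)$.

We check that the face is $\Delta$, rather than its complement. Otherwise all other faces lie in $\Delta$, and so are small disks of the same kind. The three faces adjacent to $ijk$ then have six angles at $i,j,k$, which fit disjointly into the angles of $\Delta$. So their three remaining angles add up to at least $2\pi-O(h)$. Summing the regularity condition $\theta^k_{ij}+\theta^{k'}_{ij}\leq\pi-\epsilon$ over the three edges of $ijk$ gives $3\pi-O(h)\leq3\pi-3\epsilon$, a contradiction.

Consequently the edges at a vertex $i$ divide the full angle into sectors of sizes $\theta^i_{jk}+O(h)$, which are bounded away from $0$ and $\pi$. Replacing the edges by great circle arcs turns them by $O(h)$. So $\bar x$ is positive with all angle sums $2\pi$, and (F2) applies.
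\end{proof}

\section{Proof of the Main Theorem \ref{main2}}

The proof has three steps. We express $u$ through the vector $\lambda=(\lambda_{ab})_{a\neq b}$, deform $(\bar x,\bar u)$ to a solution of (\ref{goal}), and prove uniqueness.

\subsection{Step 1: The normalization}
Let $x$ be a normalized realization. Then $d_{XY}=d_{YZ}=\sqrt2$ and $d_{XZ}=2$. Also $d_{aX}^2+d_{aZ}^2=4$ for $a\neq X,Z$, since $x_X$ and $x_Z$ are antipodal. By the definition of $\lambda$, these identities give
\begin{equation}\label{recover}
\begin{aligned}
u_X&=\log2+\lambda_{YZ}-\lambda_{XY}-\lambda_{XZ},\\
u_Z&=\log2+\lambda_{XY}-\lambda_{YZ}-\lambda_{XZ},\\
u_a&=\log4-\log\big(e^{2\lambda_{aX}+u_X}+e^{2\lambda_{aZ}+u_Z}\big)\qquad(a\neq X,Z).
\end{aligned}
\end{equation}
So $\lambda$ determines $u$, and every variation that keeps $x$ normalized satisfies
\begin{equation}\label{five}
|\dot u|\leq5|\dot\lambda| .
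\end{equation}

\subsection{Step 2: The deformation}
The pairs $(x,u)\in(\Sp)^V\times\R^V$ with $x$ normalized form a manifold of dimension $2(\#V-3)+\#V=\#E$. Let $\Omega$ be the subset where
\begin{enumerate}
\item[(i)] $x$ is a positive realization with edges of length less than $1$,
\item[(ii)] its angles differ from those of $(T,l)_S$ by less than $\epsilon/4$, and
\item[(iii)] $|u-\bar u|<1$.
\end{enumerate}
This set is open by (F2), and contains $(\bar x,\bar u)$ by Lemmas \ref{shape} and \ref{start}. All its realizations are $(\epsilon/2)$-regular, and hence strictly Delaunay.

We claim that $\Lambda=(\lambda_{ij})_{ij\in E}:\Omega\to\R^E$ has an invertible differential. Suppose $(\dot x,\dot u)$ is in the kernel. Proposition \ref{rigidity} with $\kappa\to0$ gives $\dot\lambda=0$, and then $\dot u=0$ by (\ref{five}). So all inner products $\langle x_a,x_b\rangle$ are stationary, while $\dot x_X=\dot x_Y=0$. Choose a vertex $c$ such that $x_X,x_Y,x_c$ is a basis of $\R^3$. Then $\dot x_c$ is orthogonal to this basis, so it vanishes. In turn the same holds for every $\dot x_a$. The claim follows because the dimensions agree.

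Let $\sigma\in\R^E$ be as in Lemma \ref{cubic}. Let $(x(t),u(t))$, $0\leq t<t_0$, be the maximal solution in $\Omega$ of
$$
(\dot x,\dot u)=(D\Lambda)^{-1}\sigma,\qquad(x(0),u(0))=(\bar x,\bar u).
$$
On each edge $\dot\lambda_{ij}=\sigma_{ij}$, and so
\begin{equation}\label{lengths}
\log\frac{d_{ij}(t)}{d_{ij}(0)}=t\sigma_{ij}+\frac{u_i(t)-\bar u_i}2+\frac{u_j(t)-\bar u_j}2 .
\end{equation}
Consider times $t\leq1$. By (iii) the right side of (\ref{lengths}) is $O(1)$. Hence $l_{ij}=O(d_{ij}(t))$, and $\dot\lambda_{ij}=O(l_{ij}^2)=O(h\,d_{ij}(t))$. Proposition \ref{rigidity} and (\ref{five}) give $|\dot u|=O(h)$, so that
\begin{equation}\label{bound}
|u(t)-\bar u|=O(h).
\end{equation}
Returning to (\ref{lengths}), we get $d_{ij}(t)=(1+O(h))\,d_{ij}(0)$.

Suppose $t_0\leq1$. The last two estimates persist on the closure of the trajectory, which is compact. By Lemma \ref{shape}, at each point of this closure the triangles are nondegenerate, with angles within $O(h)$ of those of $(T,l)_S$. So $x$ is positive there, and it is a realization by (F2). For small $\delta$ the closure is therefore a compact subset of $\Omega$, which contradicts the maximality of $t_0$.

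Hence $t_0>1$. The pair $(x(1),u(1))\in\Omega$ satisfies (\ref{goal}) by the definition of $\sigma$, and (\ref{bound}) is the required estimate.

\subsection{Step 3: The uniqueness}
We use the concavity argument of Rivin \cite{Rivin2}. Let $(x,u)$ and $(\tilde x,\tilde u)$ be two solutions of (\ref{goal}), with $x$ and $\tilde x$ normalized strictly Delaunay realizations. Fix $b\in V$, and put $f_a=\tilde\lambda_{ab}-\lambda_{ab}$ for $a\neq b$, and $f_b=0$. Then $f$ vanishes at all vertices that are not interior.

Project both realizations from $b$. By (\ref{inversion}) and the law of sines, for each face $\tau$ not containing $b$ there is a constant $c_\tau$ with
\begin{equation}\label{sines}
\log\sin\tilde\alpha^i_\tau-\log\sin\alpha^i_\tau=f_i+c_\tau\qquad(i\in\tau).
\end{equation}
The differences $\xi^i_\tau=\tilde\alpha^i_\tau-\alpha^i_\tau$ add up to zero in each face, and also around each interior vertex by Lemma \ref{projection}(a). Multiplying (\ref{sines}) by $\xi^i_\tau$ and summing, we obtain
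$$
\sum_{\tau\not\ni b}\int_0^1\sum_{i\in\tau}\cot(\alpha^i_\tau+s\xi^i_\tau)\,(\xi^i_\tau)^2\,ds=0 .
$$
If $w_1,w_2,w_3$ are the cotangents of the angles of a Euclidean triangle, then the form $w_1\xi_1^2+w_2\xi_2^2+w_3(\xi_1+\xi_2)^2$ is positive definite. Indeed $w_1+w_3>0$, and its determinant is $w_1w_2+w_2w_3+w_3w_1=1$. So all $\xi^i_\tau$ vanish. By (\ref{sines}), $f$ is constant on each face not containing $b$. It is zero on the other faces, so $f=0$. Since $b$ was arbitrary, $\tilde\lambda=\lambda$, and (\ref{recover}) gives $\tilde u=u$. This completes the proof of Theorems \ref{main2} and \ref{main}. \qed

\begin{remark}
By Lemma \ref{disks}(b), the convex hull of $x(1)$ is an inscribed polyhedron with the combinatorics of $T$ and with the origin in its interior. Its edge lengths are $e^{(u_i+u_j)/2}\,2\sin(l_{ij}/2)$. This gives the polyhedral form of the theorem, Theorem 1.7 in \cite{LWZ}.
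\end{remark}

\end{document}
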